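\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\db}{\bar d}

\begin{document}

\title[Isotopies of tent map inverse limits]{A short proof of the isotopy theorem for tent map inverse limits with a non-recurrent critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{tent map, inverse limit, isotopy, non-recurrent critical point}

\begin{abstract}
Block, Keesling, Raines and \v{S}timac proved that if the critical point of a tent map is non-recurrent, then each self-homeomorphism of its inverse limit is isotopic to a power of the shift. We give a short, elementary and self-contained proof, valid for all slopes in $(1,2]$. It uses no chains, no folding points and no classification theorem.
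\end{abstract}

\maketitle

\section{Introduction}

How much of a unimodal map can be recovered from the topology of its inverse limit? For the tent maps $T_s(u)=\min\{su,s(1-u)\}$, work on this question was long guided by one statement.

\begin{center}\textbf{Ingram's Conjecture:}\end{center}
\begin{quote}
If $1\le s<t\le 2$, then the inverse limits of $T_s$ and $T_t$ are not homeomorphic.
\end{quote}

Kailhofer \cite{Kai} proved it for periodic critical points. Block, Jakimovik, Kailhofer and Keesling \cite{BJKK} shortened her proof and studied self-homeomorphisms in that case. \v{S}timac \cite{Sti} treated finite critical orbits, Raines and \v{S}timac \cite{RS} treated non-recurrent critical points, and Barge, Bruin and \v{S}timac \cite{BBS} settled the conjecture in full.

Our subject is the following theorem of Block, Keesling, Raines and \v{S}timac \cite{BKRS}.

\begin{quote}
\textbf{Main Theorem:} Suppose that the critical point of $T=T_s$, $1<s\le2$, is non-recurrent. Then each self-homeomorphism of $\varprojlim\{[0,1],T\}$ is isotopic to $\sigma^k$ for exactly one integer $k$.
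\end{quote}

Here $\sigma(x_0,x_1,\dots)=(T(x_0),x_0,x_1,\dots)$ is the shift. In \cite{BKRS} the slope lies between $\sqrt2$ and $2$, a restriction we do not need. (For $s<1$ the inverse limit is a point, and for $s=1$ the critical point is fixed.)

The earlier proofs have two stages. First the integer $k$ is taken from a proof of Ingram's conjecture. Then the isotopy is built by analyzing arcs near folding points. The proof in \cite{BKRS} takes its first stage from the forty-page paper \cite{RS}. Bruin and \v{S}timac \cite{BS} take theirs from \cite{BBS} and cover every slope in $(\sqrt2,2]$, including the recurrent case, which we do not treat. The version for cores due to Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite{ABC} also relies on \cite{BBS}.

We prove both stages from the definitions. In Section 2 we study the map induced on the ray that starts at $(0,0,\dots)$. The main observation, Lemma \ref{mirror}, is that an approximate reflection about a turning point of level $m$ preserves every level up to $m$. It follows that the homeomorphism acts on the high levels by a strictly increasing function. So does its inverse, and therefore this function is a translation. In Section 3 we write the isotopy in coordinates and obtain its continuity from uniform convergence.

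Several ideas are borrowed. The plan of following symmetric arcs about the salient points, and then reaching the other turning points by reflection, is that of \cite[Theorem 4.1, Proposition 4.2]{BBS}. Our approximate reflections are the $\eps$-symmetries of \cite{BBS}, in the form used in \cite{ABC}. The metric $\db$, the bound on displacement and the straight-line isotopy come from \cite{BJKK,BKRS}, and the use of order in Lemma \ref{small} has counterparts in \cite{BKRS,BS}. What we add is Lemmas \ref{mirror} and \ref{increasing}, which take the place of the analysis of maximal link-symmetric arcs, and the direct verification of the isotopy.

\section{Definitions and Preliminary Lemmas}

Fix $1<s\le2$. Put $T=T_s$, $c=1/2$ and $c_n=T^n(c)$, so that $T(u)=c_1-s|u-c|$. Non-recurrence means that
\[
\delta=\inf_{n\ge1}|c_n-c|>0 .
\]
Note that $\delta\le c_1-c\le 1/2$. Let $K$ be the compact space of sequences $x=(x_0,x_1,\dots)$ in $[0,1]$ with $T(x_{n+1})=x_n$, and let $\pi_n(x)=x_n$. All coordinates lie in $[0,c_1]$. Fix a homeomorphism $h:K\to K$. By uniform continuity, for every $p\ge0$ and $\eta>0$ and all large $q$,
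\begin{equation}\label{uc}
x_q=y_q\quad\Longrightarrow\quad |h(x)_p-h(y)_p|<\eta .
\end{equation}

For $x,y\in K$ the sequence $s^n|x_n-y_n|$ is non-decreasing. Denote its limit by $\db(x,y)\in[0,\infty]$. Then $\db$ satisfies the triangle inequality, and $\db(x,y)\le R$ is a closed condition on $(x,y)\in K\times K$.

For $t\ge0$ let $\gamma(t)$ be the point of $K$ whose $n$th coordinate is $t/s^n$ whenever $t/s^n\le c_1$. The map $\gamma$ is uniformly continuous, and
\[
\db(\gamma(t),\gamma(u))=|t-u|,\qquad \sigma(\gamma(t))=\gamma(st).
\]
Its image is a ray $C_0$ starting at $\bar0=(0,0,\dots)$. The ray is dense in $K$, because $\gamma(s^Nx_N)$ agrees with $x$ in the coordinates $0,\dots,N$.

Put $f_n=\pi_n\circ\gamma$. Then $f_n=T\circ f_{n+1}$, $f_n(t)=f_0(t/s^n)$, and $f_0(s^nu)=T^n(u)$ for $u\in[0,c_1]$. So $f_n$ is piecewise affine with slopes $\pm s^{-n}$. For $m\ge1$ define
\[
L_m=\{t\ge0: f_m(t)=c\},\qquad d_m(t)=\operatorname{dist}(t,L_m).
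\]
We call the elements of $L_m$ \emph{turning points of level $m$}. The sets $L_m$ are disjoint since $c$ is not periodic, and $L_{m+1}=sL_m$. The function $f_n$ changes direction exactly at the turning points of levels $m>n$, where it takes the value $c_{m-n}$. The least element of $L_m$ is the \emph{salient point} $a_m=s^m/2$. Below, ``within $r$'' means ``at distance at most $r$''.

\begin{lemma}\label{basic}
Let $m\ge1$.
\begin{enumerate}
\item If $e\in L_m$, then $f_m$ is affine on $[e-\delta,e+\delta]\subseteq[0,\infty)$. Hence each $f_n$ with $n<m$ is symmetric about $e$ on this interval.
\item If one of the numbers $d_m(t)$ and $s^m|f_m(t)-c|$ is less than $\delta$, then they are equal.
\item Distinct turning points, of any levels, are at least $\delta$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
At $0$, and wherever $f_m$ changes direction, we have $|f_m-c|\ge\delta$. So $f_m$ maps each component of $\{t:|f_m(t)-c|<\delta\}$ affinely onto $(c-\delta,c+\delta)$. These components are therefore the open intervals of radius $\delta s^m$ about the points of $L_m$, and each contains no turning point of level $\ge m$ except its center. All three statements follow.
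\end{proof}

\begin{lemma}\label{short}
If $A\subseteq K$ is connected and $\pi_0(A)$ has diameter $r<\delta$, then $\db(x,y)\le2r$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
The function $f_0$ maps the interval $I=s^n\pi_n(A)$ onto $\pi_0(A)$. Its values at consecutive turning points differ by at least $\delta$, so $I$ contains at most one turning point. Hence $I$ has length at most $2r$, for every $n$.
\end{proof}

\begin{lemma}\label{avoid}
If $x\in K$ and $R>0$, then $|x_m-c|>Rs^{-m}$ for all large $m$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails at two indices $n<m$. Then $|x_n-c_{m-n}|\le s^{m-n}|x_m-c|\le Rs^{-n}$, and so $\delta\le|c_{m-n}-c|\le2Rs^{-n}$. This is impossible for large $n$.
\end{proof}

\begin{lemma}\label{ray}
There is an increasing homeomorphism $\ph$ of $[0,\infty)$ with $h\circ\gamma=\gamma\circ\ph$. Both $\ph$ and $\ph^{-1}$ are uniformly continuous.
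\end{lemma}

\begin{proof}
If $\db(x,\bar0)=t<\infty$, then $x_n\to0$, so $s^nx_n$ is eventually constant and $x=\gamma(t)$. By Lemma \ref{short}, every path in $K$ is uniformly continuous with respect to $\db$. Thus a path that meets $C_0$ has the form $\gamma\circ\alpha$ with $\alpha$ continuous. In particular $C_0$ is a path component, and $\bar0$ is not an interior point of any arc.

Every $x\ne\bar0$ is an interior point of an arc. Indeed, choose $n$ such that $x_n>0$ and $|x_m-c|>s^{-m}$ for all $m>n$. Take $0<\rho<\min\{1,s^nx_n\}$, and let $I_m=[x_m-\rho s^{-m},x_m+\rho s^{-m}]$ for $m\ge n$. Regarded as a map of $\mathbb R$, $T$ sends $I_{m+1}$ affinely onto $I_m$. Since $I_n\subseteq(0,\infty)$ and $T$ is positive only on $(0,1)$, every $I_m$ lies in $(0,1]$. The inverse limit of these intervals is the required arc.

It follows that $h(\bar0)=\bar0$ and $h(C_0)=C_0$. So $\ph=\gamma^{-1}\circ h\circ\gamma$ is a bijection of $[0,\infty)$ fixing $0$. Since $\pi_0\circ h\circ\gamma$ is uniformly continuous, Lemma \ref{short} applied to the sets $h(\gamma([t,u]))$ shows that $\ph$ is uniformly continuous. The same argument applies to $h^{-1}$.
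\end{proof}

\begin{lemma}\label{near}
Let $p\ge0$ and $\eta>0$. Then $\ph$ sends every turning point of sufficiently high level to within $\eta$ of a turning point of level $>p$.
\end{lemma}

\begin{proof}
By Lemma \ref{ray} there are $\rho\in(0,\delta]$ and $\eta'>0$ such that
\[
\eta'\le\ph(t+\rho)-\ph(t)\le\eta\qquad\text{for all }t\ge0 .
\]
Choose $q$ as in \eqref{uc} for the bound $\eta's^{-p}$, and let $e$ have level $>q$. By Lemma \ref{basic}(1), $f_q(e-\rho)=f_q(e+\rho)$. Hence the values of $f_p$ at the ends of $[\ph(e-\rho),\ph(e+\rho)]$ differ by less than $\eta's^{-p}$. This interval has length at least $\eta'$, so $f_p$ changes direction in it. All of its points are within $\eta$ of $\ph(e)$.
\end{proof}

The next lemma is the heart of the proof. It does not involve $h$.

\begin{lemma}\label{mirror}
Let $0<\eps\le\delta/10$. Let $\theta$ be a continuous decreasing involution of a compact interval $J\subseteq[0,\infty)$ such that $|f_0\circ\theta-f_0|\le\eps$, and suppose that its fixed point $b$ satisfies $d_m(b)\le\eps$. Then for $1\le i\le m$,
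\begin{equation}\tag{$\mathrm A_i$}
|d_i(\theta(t))-d_i(t)|\le\eps\quad\text{whenever $t\in J$ and }d_i(t)\le3\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $g_i(t)=(f_i(t)-c)(f_i(\theta(t))-c)$. We prove $(\mathrm A_i)$ by induction, together with the following statement for $i<m$:
\begin{equation}\tag{$\mathrm B_i$}
g_i(t)>0\quad\text{whenever $t\in J$ and }d_i(t)\ge3\eps .
\end{equation}

Assume $(\mathrm B_n)$ for $1\le n<i$, and let $d_i(t)\le3\eps$. For each such $n$ we have $d_n(t)\ge\delta-3\eps\ge3\eps$, so $f_n(t)$ and $f_n(\theta(t))$ lie on the same side of $c$. Consequently
\[
s^{i-1}|f_{i-1}(\theta(t))-f_{i-1}(t)|=|f_0(\theta(t))-f_0(t)|\le\eps .
\]
Since $f_{i-1}=c_1-s|f_i-c|$, the values of $s^i|f_i-c|$ at $t$ and at $\theta(t)$ differ by at most $\eps$. By Lemma \ref{basic}(2) these values are $d_i(t)$ and $d_i(\theta(t))$. This proves $(\mathrm A_i)$.

Now assume $(\mathrm A_i)$, where $i<m$. Then $d_i(b)\ge\delta-\eps\ge3\eps$ and $g_i(b)=(f_i(b)-c)^2>0$. If $g_i(t)=0$, then $t$ or $\theta(t)$ belongs to $L_i$. In either case $d_i(t)\le\eps$, using $(\mathrm A_i)$ at $\theta(t)$ in the second. Moving from $b$ through $J$, we see that $(\mathrm B_i)$ will follow if $g_i$ has the same sign at the two ends of each interval
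\[
I=[e-3\eps,e+3\eps]\subseteq J,\qquad e\in L_i .
\]
The first factor of $g_i$ has opposite signs at these ends. By $(\mathrm A_i)$, the interval $\theta(I)$ stays within $4\eps$ of $L_i$, and hence of a single point $e'\in L_i$. Also by $(\mathrm A_i)$, the point $\theta(e)$ is within $\eps$ of $e'$, while the ends of $\theta(I)$ are at least $2\eps$ from $e'$. So these ends lie on opposite sides of $e'$, and the second factor changes sign as well. This proves $(\mathrm B_i)$.
\end{proof}

Fix $0<\eps\le\delta/10$ so small that $\ph$ and $\ph^{-1}$ send points within $2\eps$ of each other to points within $\delta/2$ of each other. Then fix $q$ so large that
\begin{itemize}
\item \eqref{uc} holds for $h$ and for $h^{-1}$, with $p=0$ and $\eta=\eps$;
\item for each turning point $e$ of level $>q$ there are turning points $\Phi(e)$ within $\eps$ of $\ph(e)$ and $\Psi(e)$ within $\eps$ of $\ph^{-1}(e)$.
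\end{itemize}
By Lemma \ref{basic}(3), $\Phi(e)$ and $\Psi(e)$ are unique, and $\Phi$ is non-decreasing. By Lemma \ref{near}, as the level of $e$ tends to infinity, the level of $\Phi(e)$ tends to infinity and $|\ph(e)-\Phi(e)|\to0$, both uniformly in $e$. For a turning point $e'$ of level $>q$, the choice of $\eps$ gives
\begin{equation}\label{back}
|\ph(t)-e'|\le2\eps\quad\Longrightarrow\quad|t-\Psi(e')|\le\delta/2+\eps<\delta .
\end{equation}
The same statements hold with $h$ and $h^{-1}$ interchanged. In particular $\Psi(\Phi(e))=e=\Phi(\Psi(e))$ for all $e$ of sufficiently high level.

For $j>q$ let $\lambda(j)$ be the level of $\Phi(a_j)$. Consider the reflection $r_j(t)=2a_j-t$ of the interval
\[
J_j=[z_j,a_{j+1}],\qquad z_j=2a_j-a_{j+1}=s^j(1-c_1)\ge0 .
\]
On $J_j$ we have $f_j(t)=t/s^j$, so $f_n\circ r_j=f_n$ for all $n<j$. By the choice of $q$, Lemma \ref{mirror} applies to $\theta=\ph\circ r_j\circ\ph^{-1}$ on $\ph(J_j)$, with $b=\ph(a_j)$ and $m=\lambda(j)$. Thus, for $t\in J_j$ and $1\le i\le\lambda(j)$,
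\begin{equation}\label{reflect}
d_i(\ph(t))\le\eps\quad\Longrightarrow\quad d_i(\ph(r_j(t)))\le2\eps .
\end{equation}

\begin{lemma}\label{increasing}
For all large $j$ we have $\lambda(j+1)>\lambda(j)$.
\end{lemma}

\begin{proof}
Let $j$ be so large that $i=\lambda(j+1)>q$, and suppose that $i\le\lambda(j)$. By \eqref{reflect} with $t=a_{j+1}$, the point $\ph(z_j)$ is within $2\eps$ of $L_i$. By \eqref{back}, $z_j$ is at distance less than $\delta$ from a turning point. However,
\[
\gamma(z_j)=\bigl(c_{j+1},\dots,c_2,\ 1-c_1,\ (1-c_1)/s,\ (1-c_1)/s^2,\dots\bigr),
\]
and each of these coordinates is at least $\delta$ from $c$. This contradicts Lemma \ref{basic}(2).
\end{proof}

\begin{lemma}\label{levels}
For all large $l$ we have $\Phi(L_l)\subseteq L_{\lambda(l)}$.
\end{lemma}

\begin{proof}
Let $l>q$ be such that $\lambda$ is strictly increasing from $l$ on. We use induction along the points $e$ of $L_l$, in increasing order. For $e=a_l$ the claim is the definition of $\lambda(l)$. Any other $e$ lies beyond $a_{l+1}$, because $f_l$ is one-to-one on $[0,a_{l+1}]$. So $a_j<e\le a_{j+1}$ for some $j>l$, and $t=r_j(e)$ is an earlier point of $L_l$. By induction, $\ph(t)$ is within $\eps$ of $L_{\lambda(l)}$. Since $\lambda(l)<\lambda(j)$, \eqref{reflect} shows that $\ph(e)$ is within $2\eps$ of $L_{\lambda(l)}$. Hence the turning point $\Phi(e)$ is within $3\eps<\delta$ of $L_{\lambda(l)}$, and so belongs to it.
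\end{proof}

\begin{lemma}\label{shift}
There is an integer $k$ such that $\sup_{e\in L_l}|\ph(e)-s^ke|\to0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Apply the last two lemmas to $h^{-1}$. They give an eventually strictly increasing function $\mu$ with $\Psi(L_m)\subseteq L_{\mu(m)}$ for large $m$. Since $\Phi$ and $\Psi$ are mutually inverse on high levels, for large $l$ we have $\mu(\lambda(l))=l$, and $\Phi:L_l\to L_{\lambda(l)}$ is an increasing bijection. As $\lambda$ and $\mu$ take integer values,
\[
1\le\lambda(l+1)-\lambda(l)\le\mu(\lambda(l+1))-\mu(\lambda(l))=1 .
\]
So there is an integer $k$ with $\lambda(l)=l+k$ for all large $l$. The well-ordered set $L_l$ has only one increasing bijection onto $L_{l+k}=s^kL_l$, namely multiplication by $s^k$. Therefore $\Phi(e)=s^ke$ on all high levels, and we have seen that $|\ph(e)-\Phi(e)|\to0$ uniformly.
\end{proof}

\section{Isotopy}

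Replace $h$ by $\sigma^{-k}\circ h$, which replaces $\ph$ by $s^{-k}\ph$. Lemma \ref{shift} now holds with $k=0$. Since $\ph^{-1}$ is uniformly continuous, the quantities
\[
\eta_n=\sup\bigl\{|\ph(e)-e|+|\ph^{-1}(e)-e| : e\in L_m,\ m>n\bigr\}
\]
tend to $0$. We show that $h$ is isotopic to the identity.

\begin{lemma}\label{bounded}
There is an $M>0$ such that $\db(x,h(x))\le M$ for all $x\in K$.
\end{lemma}

\begin{proof}
Choose $n$ with $\eta_n\le1$. Because $f_n$ has slopes $\pm s^{-n}$ and values in $[0,1]$, the turning points of levels $>n$ cut $[0,\infty)$ into intervals of length at most $s^n$. The increasing map $\ph$ moves their ends by at most $1$, so $|\ph(t)-t|\le M=s^n+1$ for all $t$. The closed condition $\db(x,h(x))\le M$ thus holds on the dense set $C_0$, and hence on $K$.
\end{proof}

\begin{lemma}\label{small}
If $c$ lies strictly between $x_m$ and $h(x)_m$ for some $m>n$, then $\db(x,h(x))\le\eta_n$.
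\end{lemma}

\begin{proof}
The hypothesis is an open condition on $x$ and the conclusion is a closed one, so we may assume that $x=\gamma(t)$. Then some $e\in L_m$ lies between $t$ and $\ph(t)$. Since $\ph$ is increasing, both $t$ and $\ph(t)$ lie between $\ph^{-1}(e)$ and $\ph(e)$. Hence $|\ph(t)-t|\le\eta_n$.
\end{proof}

\begin{lemma}\label{order}
If $\db(x,x')<\infty$, then for all large $n$
\[
(x_n-x'_n)\bigl(h(x)_n-h(x')_n\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Put $R=\db(x,x')+M$, and let $n$ be so large that $|x_m-c|>Rs^{-m}$ for all $m>n$ (Lemma \ref{avoid}). For $N>n$ set $t=s^Nx_N$ and $t'=s^Nx'_N$. The points $t'$, $\ph(t)$ and $\ph(t')$ are within $R$ of $t$.

We have $f_m(t)=x_m$ for $m\le N$. The points $f_{N+1}(t)$ and $x_{N+1}$ have the same image under $T$, and hence the same distance from $c$. Therefore $d_m(t)>R$ for $n<m\le N+1$. As $t\le a_{N+1}$, this gives $t+R<a_{N+1}$, so $d_m(t)>R$ for $m>N+1$ too. Thus $f_n$ is affine on $[t-R,t+R]\cap[0,\infty)$. Since $\ph$ is increasing,
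\[
(x_n-x'_n)\bigl(h(\gamma(t))_n-h(\gamma(t'))_n\bigr)
=\bigl(f_n(t)-f_n(t')\bigr)\bigl(f_n(\ph(t))-f_n(\ph(t'))\bigr)\ge0 .
\]
Now let $N\to\infty$, so that $\gamma(t)\to x$ and $\gamma(t')\to x'$.
\end{proof}

For $x\in K$ and $\tau\in[0,1]$ put
\[
w_n(x,\tau)=(1-\tau)x_n+\tau\,h(x)_n .
\]
By Lemmas \ref{avoid} and \ref{bounded}, $x_n$ and $h(x)_n$ lie on the same side of $c$ for all large $n$, and then $T(w_n(x,\tau))=w_{n-1}(x,\tau)$. So there is a unique point $H(x,\tau)\in K$ whose $n$th coordinate is $w_n(x,\tau)$ for all large $n$. Clearly $H(x,0)=x$, $H(x,1)=h(x)$, and
\begin{equation}\label{move}
\db(x,H(x,\tau))\le\db(x,h(x))\le M .
\end{equation}

\begin{theorem}\label{isotopy}
The map $H:K\times[0,1]\to K$ is an isotopy from the identity to $h$.
\end{theorem}

\begin{proof}
Fix $n$ and $(x,\tau)$. If there is no $m>n$ for which $c$ lies strictly between $x_m$ and $h(x)_m$, then $H(x,\tau)_n=w_n(x,\tau)$. Otherwise Lemma \ref{small} and \eqref{move} show that both of these numbers are within $\eta_ns^{-n}$ of $x_n$. In either case
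\[
|\pi_i\circ H-T^{n-i}\circ w_n|\le2\eta_ns^{-i}\qquad(0\le i\le n).
\]
So $\pi_i\circ H$ is a uniform limit of continuous functions, and $H$ is continuous.

It remains to show that $H(\cdot,\tau)$ is a bijection of the compact space $K$ for $0<\tau<1$. We have $H(\gamma(t),\tau)=\gamma((1-\tau)t+\tau\ph(t))$, so the image of $H(\cdot,\tau)$ contains $C_0$. Being compact, the image is $K$. If $H(x,\tau)=H(x',\tau)$, then $\db(x,x')\le2M$ by \eqref{move}, and for all large $n$
\[
(1-\tau)(x_n-x'_n)+\tau\bigl(h(x)_n-h(x')_n\bigr)=0 .
\]
By Lemma \ref{order} the two terms cannot have opposite signs. Hence $x_n=x'_n$ for all large $n$, and $x=x'$.
\end{proof}

Undoing the normalization gives the Main Theorem.

\begin{corollary}
Each self-homeomorphism of $K$ is isotopic to $\sigma^k$ for exactly one integer $k$. The group of isotopy classes is therefore infinite cyclic, generated by the class of $\sigma$.
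\end{corollary}

\begin{proof}
The map $\sigma^k\circ H$ is an isotopy from $\sigma^k$ to the original homeomorphism. For uniqueness, let $G$ be an isotopy from $\sigma^j$ to $\sigma^k$. By uniform continuity, $[0,1]$ can be cut into $N$ intervals on each of which $\pi_0(G(x,\cdot))$ varies by at most $\delta/2$, for every $x$. Lemma \ref{short} gives $\db(\sigma^j(x),\sigma^k(x))\le N\delta$. Taking $x=\gamma(t)$, we obtain $|s^j-s^k|\,t\le N\delta$ for all $t\ge0$. Hence $j=k$.
\end{proof}

\end{document}
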